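\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bV}{\mathbf V}
\newcommand{\bE}{\mathbf E}\newcommand{\bU}{\mathbf U}\newcommand{\bx}{\mathbf x}
\newcommand{\X}{\mathcal X}\newcommand{\Zed}{\mathcal Z}\newcommand{\one}{\widehat{\mathbf 1}}
\newcommand{\Om}{\breve\Omega}\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
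\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Unitary cycles and the Shimura lift over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sankaran proved that, for a class of imaginary quadratic fields, the Shimura lift of the weight $3/2$ generating series of Kudla, Rapoport and Yang is a generating series of unitary divisors. We establish this formula for quaternionic Shimura curves over any totally real field, at any level, for any CM extension, and with arbitrary weight functions and theta kernels. It holds for the arithmetic divisors themselves, before passing to the Chow group. We also prove a converse: up to an additive constant, every unitary generating series is a Shimura lift. The main ingredients are a local matching theorem for Schwartz functions and a comparison of cycles on Drinfeld's upper half-plane over an arbitrary $p$-adic field.
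\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper compares two ways of producing arithmetic divisors on a Shimura curve. Seen through an orthogonal group of signature $(1,2)$, the curve carries \emph{orthogonal special cycles}, whose generating series should be modular of weight $3/2$ according to Kudla's programme. Seen through a unitary group of signature $(1,1)$, it carries \emph{unitary special cycles}, and the expected weight is $2$. These weights correspond under the Shimura lift. Sankaran discovered that, in the setting of Kudla, Rapoport and Yang \cite{KRY}, the series correspond as well.

\begin{theorem}[\cite{San1,San2}]\label{thmSan}
Let $B$ be an indefinite division quaternion algebra over $\Q$ of odd discriminant $D_B$. Let $\Delta<0$ be even and squarefree, with all primes dividing $D_B$ inert in $\Q(\sqrt\Delta)$. On the integral Shimura curve of maximal level, the Shimura lift of parameter $|\Delta|$ of the orthogonal generating series equals the unitary generating series attached to $\Q(\sqrt\Delta)$, as series with coefficients in the arithmetic Chow group.
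\end{theorem}

This result concerns the base field $\Q$, one level, one lattice and one theta kernel. Our aim is to remove these four restrictions together with the hypotheses on $B$ and $\Delta$, and to determine the image of the lift.

Here is the setting. Let $F$ be a totally real field, $\BB$ a totally definite incoherent quaternion algebra over $\mathbb A_F$, and $X$ the associated Shimura curve of some level, with integral model $\X$. Choose a set $\Sigma$, possibly empty, of finite primes at which $\BB$ is ramified and the level is maximal. Over $\Sigma$ the cycles are given by deformation problems, as in \cite{KRY,San1}, and have vertical components. At all other primes we allow arbitrary weight functions, and we extend divisors from $X$ to $\X$ by any fixed linear rule, such as Zariski closure or admissible extension.

A weight function $\varphi$ on the trace zero part of $\BB$ gives an \emph{orthogonal generating series} $\widehat\Theta^o(\tau,\varphi)$. Let $t\in F$ be totally positive and put $E=F(\sqrt{-t})$. Regarding $\BB$ as a hermitian plane over $E$, a weight function $\Phi$ gives a \emph{unitary generating series} $\widehat\Theta^u(w,\Phi)$; as in Theorem \ref{thmSan}, its coefficients are summed over all CM base points. Both series use Kudla's Green functions. A pair consisting of $\varphi$ and a theta kernel, or a finite sum of such pairs, is encoded by a Schwartz function $\Psi$, which we call a \emph{lifting datum}. Its Shimura lift $Sh_t(\Psi)$ is defined by an explicit transform of the coefficients of $\widehat\Theta^o$. Finally, we say that $\Psi$ and $\Phi$ \emph{match} if two elementary integrals, \eqref{fPsi} and \eqref{fPhi}, agree.

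\begin{maintheorem*}
Suppose that $E$ embeds in $\BB$ at the finite primes outside $\Sigma$.
\begin{enumerate}
\item[(i)] Every $\Psi$ matches some $\Phi$, and every $\Phi$ matches some $\Psi$.
\item[(ii)] If $\Psi$ and $\Phi$ match, there is an equality of series of arithmetic divisors
\[ Sh_t(\Psi)(w)\ =\ \widehat\Theta^u(w,\Phi)\ +\ 2\mathcal L'(0,\Psi)\cdot\one, \]
where $\mathcal L(s,\Psi)$ is a Tate integral and $\one$ is a constant Green function.
\item[(iii)] Let $X$ be compact and use admissible extensions. Modulo the line $\C\one$ in the arithmetic Chow group, $\widehat\Theta^o$ is a Hilbert modular form of weight $3/2$ and $Sh_t(\Psi)$ is its integral against the theta kernel. Hence $\widehat\Theta^u$ is modular of weight $2$ modulo $\C\one$.
\end{enumerate}
\end{maintheorem*}

The assumption on $E$ loses nothing: if it fails, the lift has no non-constant coefficients. The primes of $\Sigma$ may be inert, ramified or split in $E$, and may divide $2$. Section \ref{secLast} shows how to recover Theorem \ref{thmSan}. It also explains the constant term, for which \cite[\S4.2]{San2} records the lack of an a priori reason: the number $\mathcal L'(0,\Psi)$ comes from the height of the CM base point.

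We point out two limits of the theorem. Part (ii) includes the one scalar series that is lost modulo $\C\one$, the Hodge component, but we do not prove that this series is modular; over $\Q$ at maximal level that is part of \cite{KRY}. Also, for modular curves we obtain only (i) and (ii), on the open curve.

The proof rests on the quadratic map $y\mapsto\bar y\sqrt{-t}\,y$, which sends hermitian vectors to orthogonal ones. We show that it transports each kind of local data correctly: weight functions in Section \ref{secMatch}, vertical multiplicities in Section \ref{secCycles}, and Green functions in Section \ref{secGreen}. Part (iii) is proved in Section \ref{secMod}, one component at a time as in \cite{KRY}, using \cite{KM,YZZ1}.

The use of this map to compare cycles and majorants is taken from \cite{San1,San2}. Our weight functions follow Yuan, Zhang and Zhang \cite{YZZ2}, and the theta kernels are those of Niwa, Shintani and Waldspurger \cite{Niwa,Shin,Wald}; see \cite{Shim} for the Hilbert case. The idea behind (i) is the familiar fact that the minimal representation of a quasi-split $SO(6)$ is a theta lift both from $\SL_2$ and from $U(1)$. Its model on a cone is studied in \cite{GK,Getz}; we prove the explicit statement that we need directly. For $\Q_p$, the orthogonal multiplicities of Section \ref{secCycles} are due to Kudla and Rapoport \cite{KR} (see \cite{KRYcomp} for $p=2$), and the unitary ones at odd inert primes to Sankaran \cite{San1}. Shi \cite{Shi} treats unitary cycles at ramified primes. He and Zhu \cite{HZ} study special divisors on a product of two Drinfeld spaces, and we claim no priority for Proposition \ref{propLocal}(ii). Modularity of unitary series has been obtained by other means in \cite{BHKRY,HSY,Qiu}; see also \cite{Guo}. To our knowledge, these later works do not address the Shimura lift.

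\subsection*{Notation}
\begin{itemize}
\item $F$ has degree $d$, integers $O$ and different $\mathfrak d$. Real places are denoted by $\sigma$. We write $N$ for norms, and $N(v)=\prod v_\sigma$ for $v\in\R^d$.
\item $\BB$ is ramified at an odd number of places, including all real ones.
\item $\bA$ is the ring of finite ad\`eles away from $\Sigma$. We put $\bB=\BB\otimes\bA$, and $\bV\subset\bB$ is the trace zero part, with quadratic form $Q=\Nrd$.
\item $S(\cdot)$ denotes locally constant functions of compact support. Haar measures on non-archimedean tori give the maximal compact subgroup volume $1$.
\item $\mathbf e$ is the standard character of $\mathbb A_F/F$, and $\rho$ denotes the associated Weil representations.
\item For $\tau,w\in\mathfrak H^d$ we write $v=\Im\tau$, $w=\xi+i\eta$ and $q_\tau^n=e^{2\pi i\operatorname{tr}(n\tau)}$. For $r\in\R$ we put $r^\pm=\max(\pm r,0)$.
\end{itemize}

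\section{Shimura curves and the orthogonal series}

\subsection{Uniformizations and integral models}
Let $G=\bB^\times\times\Z^\Sigma$ be the quotient of $\BB_f^\times$ by its maximal compact subgroups at $\Sigma$. A compact open subgroup $K\subset\bB^\times$ defines a Shimura curve $X=X_K$ over $F$, and $G$ acts on the tower of these curves over $F$; see \cite[\S3.1]{YZZ2}. Let $\X$ be the normalization in $X$ of the canonical model of maximal level \cite[\S4]{YZ}, or a resolution of it that changes nothing over $\Sigma$.

Call a place $\nu$ \emph{uniformizing} if it is real or lies in $\Sigma$. Let $B(\nu)$ be the quaternion algebra over $F$ obtained by switching the invariant of $\BB$ at $\nu$, let $V(\nu)$ be its trace zero part, and identify $B(\nu)\otimes\bA$ with $\bB$. Put $\Omega_\nu=\C_\nu\setminus F_\nu$. Complex uniformization and the theorem of \v Cerednik and Drinfeld \cite{Dr,BC,BZ} give Hecke equivariant isomorphisms
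\begin{equation}\label{unif}
X(\C_\nu)\simeq B(\nu)^\times\backslash\,\Omega_\nu\times G/K,\qquad
\widehat\X_{\breve O_{\mathfrak p}}\simeq B(\mathfrak p)^\times\backslash\,\Om\times G/K\quad(\mathfrak p\in\Sigma).
\end{equation}
Here $\Om$ is Drinfeld's formal upper half-plane over $\breve O_{\mathfrak p}$. The descent datum to $O_{\mathfrak p}$ is twisted by a translation of $\Z^\Sigma$. The special fibre of $\Om$ is a tree of projective lines $\PP_\Lambda$, indexed by homothety classes of lattices $\Lambda\subset F_{\mathfrak p}^2$.

We take $K$ so small that all stabilizers in \eqref{unif} are central. This is harmless: an identity of divisors on the stack of any level can be checked after pulling back to such a $K$.

\subsection{Arithmetic divisors}\label{secAr}
An arithmetic divisor is a Weil divisor on $\X$ with complex coefficients, together with a Green function on each $X(\C_\sigma)$, normalized as in \cite[\S2.1]{San2}. Let $\one=(0,(1/d)_\sigma)$. Let $\widehat\omega$ be an arithmetic divisor representing the pull-back of the Hodge bundle of \cite[\S4]{YZ}, with the metric
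\[ \|dz\|^2=(4\pi e^\gamma)^{-1}(2\Im z)^2, \]
where $\gamma$ is Euler's constant. On $X$ and over $\Sigma$, the bundle $\omega$ is the relative dualizing sheaf.

We fix an \emph{extension rule}. This is a linear map $Z\mapsto Z^\sharp$ from divisors on $X$ to divisors on $\X$, such that $Z^\sharp$ differs from the Zariski closure of $Z$ by a vertical divisor supported away from $\Sigma$.

Suppose now that $X$ is compact and $\X$ is regular. The rule is \emph{admissible} if $Z^\sharp\cdot C=\frac{\deg Z}{\deg\omega}\,\omega\cdot C$ for all vertical curves $C$ not over $\Sigma$. Such rules exist by Zariski's lemma. The \emph{components} of an arithmetic divisor are its class in the finite-dimensional space $\Pic(X)\otimes\C$, its curvature forms, and its intersection numbers with vertical curves. By Zariski's lemma, finiteness of class numbers and the unit theorem, they determine its arithmetic Chow class modulo $\C\one$. Statements ``modulo $\C\one$'' are understood component by component.

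\subsection{Orthogonal special cycles}
For $n\in F_{\mathfrak p}^\times$, let $\mathfrak d_n$ be the discriminant of the algebra $F_{\mathfrak p}[\sqrt{-n}]$ and put
\[ h_{\mathfrak p}(n)=\tfrac12\ord_{\mathfrak p}(4n/\mathfrak d_n)\in\Z . \]
Call $n\in F^\times$ \emph{$\Sigma$-integral} if $h_{\mathfrak p}(n)\geq0$ for all $\mathfrak p\in\Sigma$. For an invertible $x\in V(\nu)$, let $D_x$ be the sum of its fixed points in $\Omega_\nu$; there are two or none. Let $\varphi\in S(\bV)^K$.

\begin{lemma}\label{lemIntr}
For $n\in F^\times$ there is a divisor $Z^o(n,\varphi)$ on $X$, defined over $F$, whose pull-back to $\Omega_\nu\times\{g\}$ is
\begin{equation}\label{oSum}
\sum_{x\in V(\nu),\ Q(x)=n}\varphi(g^{-1}xg)\,D_x
\end{equation}
for every uniformizing place $\nu$ and every $g\in G$.
\end{lemma}
\begin{proof}
For $x\in\bV$ with $Q(x)=n$, put $\tilde x=(x,(\ord_{\mathfrak p}n)_{\mathfrak p})\in G$. The $\C_\nu$-points of the tower form the set $B(\nu)^\times\backslash\Omega_\nu\times G/\overline{F^\times}$. We claim that $\tilde x$ fixes $[z,g]$ if and only if $gxg^{-1}$ lies in $V(\nu)$ and fixes $z$.

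Sufficiency is clear. Conversely, suppose that $b=c\,g\tilde xg^{-1}$, where $b\in B(\nu)^\times$ fixes $z$ and $c\in\overline{F^\times}$. Then $\Trd b=0$. Moreover $\Nrd(b)/n$ is a square at almost all primes, hence in $F$, so after rescaling $b$ we have $c^2=1$. Thus $c$ is a torsion element in the closure of $O^\times$. By Chevalley's theorem this closure is the profinite completion, so $c=\pm1$, proving the claim.

The multiplicity of a point $P$ of the tower in \eqref{oSum} is therefore $\sum\varphi(x)$, taken over the $x$ such that $\tilde x$ fixes $P$. This is Galois invariant and does not involve $\nu$.
\end{proof}

Let $\mathfrak p\in\Sigma$. By \cite{Dr}, $\mathcal M=\Om\times\Z$ classifies special formal $O_{\BB_{\mathfrak p}}$-modules with a quasi-isogeny to a fixed one, whose algebra of quasi-endomorphisms is $B(\mathfrak p)_{\mathfrak p}=M_2(F_{\mathfrak p})$. For $x$ of trace zero with $h=h_{\mathfrak p}(Q(x))\geq0$, let $\Zed^o(x)\subset\Om$ be the locus where the order of conductor $\mathfrak p^h$ in $F_{\mathfrak p}[x]$ acts by endomorphisms. When $Q(x)$ is integral this order is $O_{\mathfrak p}[x]$, as in \cite{KR}.

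Replacing $D_x$ in \eqref{oSum} by the vertical part of the one-dimensional cycle of $\Zed^o(x)$ defines a vertical divisor $\mathcal V^o_{\mathfrak p}(n,\varphi)$. Proposition \ref{propLocal} shows that this sum is locally finite and invariant under $\Z^\Sigma$, so it descends to $\X$.

For $z\in\Omega_\sigma$, let $J_z\in B(\sigma)\otimes_{F,\sigma}\R$ be the corresponding square root of $-1$. Put
\[ R^o(x,z)=-2Q(\mathrm{pr}_{J_z^\perp}x),\qquad \beta_1(r)=\int_1^\infty e^{-rs}\,\frac{ds}s . \]
Replacing $D_x$ in \eqref{oSum} by $\beta_1(2\pi v_\sigma R^o(x,z))$ gives Kudla's Green function $Gr^o_\sigma(n,v,\varphi)$ for $Z^o(n,\varphi)$; see \cite[\S11]{Ku}.

\begin{definition}
For $\Sigma$-integral $n$, set
\[ \widehat\Zed{}^o(n,v,\varphi)=\Big(Z^o(n,\varphi)^\sharp+\sum_{\mathfrak p\in\Sigma}\mathcal V^o_{\mathfrak p}(n,\varphi),\ \big(Gr^o_\sigma(n,v,\varphi)\big)_\sigma\Big), \]
and let this be zero for all other $n\in F^\times$. The orthogonal generating series is
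\[ \widehat\Theta^o(\tau,\varphi)=-\varphi(0)\big(\widehat\omega+\log N(v)\,\one\big)+\sum_{n\in F^\times}\widehat\Zed{}^o(n,v,\varphi)\,q_\tau^n . \]
\end{definition}

\section{Unitary cycles and the unitary series}

Fix a totally positive $t\in F$. Let $E=F(\delta)$ with $\delta^2=-t$, and let $\chi$ be its quadratic character. We fix an embedding of $\bE=E\otimes\bA$ in $\bB$. (If there is none, $\bV$ has no vector of length $tm^2$ with $m\in F^\times$.) When $E$ embeds in $B(\nu)$, we choose the identification $B(\nu)\otimes\bA=\bB$ to respect the embeddings. When it does not, the sums over $B(\nu)$ below are empty by convention.

\subsection{Weights and horizontal cycles}
Left multiplication makes $B(\nu)$ a plane over $E$, with hermitian forms $u\Nrd$ for $u\in F^\times$. An invertible $y$ has a given length $m\in F^\times$ for exactly one $u$. Accordingly, a \emph{unitary weight function} is a function $\Phi\in S(\bB\times\bA^\times)$ with $\Phi(yk,u/\Nrd k)=\Phi(y,u)$ for $k\in K$. Put
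\[ \Phi_m(y)=\int_{\bE^\times}\Phi\Big(\alpha y,\frac m{\Nrd(\alpha y)}\Big)\,d\alpha,\qquad
\deg\Phi=2^{-d}L^\Sigma(0,\chi)\int_{\bA^\times}\Phi(0,u)\,d^\times u , \]
where $y\in\bB^\times$, and $L^\Sigma$ omits the factors at $\Sigma$ and at infinity. The first integral plays the role of the sums over ideal classes and embeddings in \cite{San2}.

For totally positive $m$, let $Z^u(m,\Phi)$ be the divisor whose pull-back to $\Omega_\nu\times\{g\}$ is
\begin{equation}\label{uSum}
\sum_{y\in E^\times\backslash B(\nu)^\times}\Phi_m(yg)\cdot y^{-1}D_\delta .
\end{equation}
It follows from \eqref{weights} below and Lemma \ref{lemIntr} that this defines a divisor over $F$, independent of $\nu$.

\subsection{Local cycles at $\Sigma$}
Let $\mathfrak p\in\Sigma$ have residue field of order $q$. For $g\in\GL_2(F_{\mathfrak p})$ and $h\in\Z$, take two components of $\mathcal M$ between which $g$ is a quasi-isogeny of degree $q^{2h}$. Let
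\[ \mathcal Y_h(g)\subset\Om\times\Om \]
be the locus of pairs $(X_1,X_2)$ for which $g\colon X_1\to X_2$ is an isogeny. It is empty if $h<0$.

Let $\mathcal C\subset\Om$ be the locus of CM base points. If $E_{\mathfrak p}$ is a field, this is the closure of $D_\delta$. If $E_{\mathfrak p}$ is split, it is the reduced set of nodes along the apartment of $E_{\mathfrak p}^\times$. The local unitary cycle is the one-dimensional cycle
\[ \Zed^u_h(y)=\mathrm{pr}_{2*}\big[\mathcal Y_h(y^{-1})\cap(\mathcal C\times\Om)\big]. \]
As in \cite{San2}, we need a second version. Let $\Zed^{u*}_h(y)$ be $\Zed^u_{h-1}(y)$, $\Zed^u_h(y)$ or $0$, according as $\mathfrak p$ is inert, ramified or split in $E$.

Take $h=h_{\mathfrak p}(tm^2)$. Replacing $y^{-1}D_\delta$ in \eqref{uSum} by the vertical parts of these two cycles defines vertical divisors $\mathcal V^u_{\mathfrak p}$ and $\mathcal V^{u*}_{\mathfrak p}$. For totally positive $m$ we put
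\[ \Zed^u(m,\Phi)=Z^u(m,\Phi)^\sharp+\sum_{\mathfrak p\in\Sigma}\mathcal V^u_{\mathfrak p},\qquad
\Zed^{u*}(m,\Phi)=Z^u(m,\Phi)^\sharp+\sum_{\mathfrak p\in\Sigma}\mathcal V^{u*}_{\mathfrak p}. \]
For other $m$, both are zero.

\subsection{Green functions and the generating series}
At a real place $\sigma$, put $J=\delta/\sqrt t$. A point $z\in\Omega_\sigma$ splits $B(\sigma)\otimes_{F,\sigma}\R$ into two orthogonal complex lines $\{y:Jy=\pm yJ_z\}$, on which $\Nrd$ has opposite signs. Given $y$ and $m$, put $u=m/\Nrd y$, let $\mathrm{pr}$ be the projection to the line on which $u\Nrd$ is negative, and set
\[ R^u(y,z)=-2u\Nrd(\mathrm{pr}\,y). \]
If $m$ is positive at all real places other than $\sigma$, we define $Gr^u_\sigma(m,\eta,\Phi)$ by replacing $y^{-1}D_\delta$ in \eqref{uSum} by $\beta_1(2\pi\eta_\sigma R^u(y,z))$. Otherwise it is zero. Formula \eqref{major} shows that it is a Green function for $\Zed^u(m,\Phi)$.

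\begin{definition}
The unitary generating series is
\[ \widehat\Theta^u(w,\Phi)=-\deg\Phi\cdot\big(\widehat\omega+2\log N(\eta)\,\one\big)
+\sum_m\Big(\frac{\Zed^u(m,\Phi)+\Zed^{u*}(m,\Phi)}2,\ \big(Gr^u_\sigma(m,\eta,\Phi)\big)_\sigma\Big)q_w^m, \]
where $m\in F^\times$ runs over the elements for which $tm^2$ is $\Sigma$-integral.
\end{definition}

\section{The Shimura lift and the main theorem}

\subsection{Lifting data}
Let $\bU=\bV\oplus\bA$, with quadratic form $Q_U(x,a)=Q(x)-ta^2$. Its discriminant character is $\chi$. The group $\SL_2(\bA)$ acts on $S(\bU\oplus\bA^2)$ by $\rho$ in the first variable and by right translation on the row vectors $\bA^2$. Let $K_0\subset\SL_2(\bA)$ be the stabilizer of the lattice $\widehat{\mathfrak d}\oplus\widehat O$.

A \emph{lifting datum} is a function $\Psi\in S(\bU\oplus\bA^2)$ invariant under $K\times K_0$. It is a finite sum $\sum\varphi_i\otimes\hat\phi_i$, where $\varphi_i\in S(\bV)^K$ and each $\hat\phi_i\in S(\bA^3)$ determines a theta kernel; see Section \ref{secUnfold}. Invariance under $K_0$ is no restriction, since averaging over $K_0$ does not change the theta integral. Put
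\begin{equation}\label{fPsi}
f_\Psi(x,a)=\int_{\bA^\times}\Psi(x/b,\,a/b;\,0,b)\,\chi(b)\,d^\times b\qquad(x\in\bV,\ a\in\bA^\times).
\end{equation}
For fixed $a$ the variable $b$ stays in a compact set, so $f_\Psi(\cdot,a)\in S(\bV)^K$. We also put
\[ \zeta(s,\Psi)=\int_{\bA^\times}\Psi(0,0;0,b)\chi(b)|b|^s\,d^\times b,\qquad
\mathcal L(s,\Psi)=2^{-d}N(4t)^{s/2}\,\Gamma_\R(s+1)^d\,\zeta(s,\Psi), \]
with $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The Tate integral $\zeta(s,\Psi)$ extends to an entire function.

At a real place, define a signed measure on $0<v<\infty$ by
\[ d\mu_{m,\eta}=2e^{-4\pi W_m^2}\,dW_m,\qquad W_m(v)=m\sqrt{tv}-\frac\eta{4\sqrt{tv}} . \]
The limits of $W_m$ at $0$ and $\infty$ show that
\begin{equation}\label{mass}
\int d\mu_{m,\eta}=1\quad(m>0),\qquad\int d\mu_{m,\eta}=0\quad(m<0).
\end{equation}
For $m\in F$ and $\eta\in\R^d_{>0}$, the same symbol denotes the product measure on $\R_{>0}^d$.

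\begin{definition}[Shimura lift]\label{defSh}
The lift attached to $\Psi$ is
\begin{align*}
Sh_t(\Psi)(w)={}&-\mathcal L(0,\Psi)\big(\widehat\omega+2\log N(\eta)\,\one\big)+2\mathcal L'(0,\Psi)\,\one\\
&+\sum_{m\in F^\times}\Big(\int\widehat\Zed{}^o\big(tm^2,v,f_\Psi(\cdot,m)\big)\,d\mu_{m,\eta}(v)\Big)q_w^m .
\end{align*}
\end{definition}

The first line is the regularized case $m=0$ of the second. Indeed, a gamma integral gives
\begin{equation}\label{gamma}
\zeta(s,\Psi)\int N(v)^{-s/2}\,d\mu_{0,\eta}=\mathcal L(s,\Psi)\,N(\eta)^{-s}.
\end{equation}
Its value at $s=0$ lifts the constant $\varphi(0)$, and $-2$ times its derivative lifts $\varphi(0)\log N(v)$.

\begin{example}\label{exClassical}
Let $S$ be a finite set of primes outside $\Sigma$, containing those that divide $2t$ or ramify in $\BB$. Suppose that outside $S$ the function $\varphi$ is the characteristic function of the trace zero lattice $L$ in a maximal order. There take $\Psi_{\mathfrak p}=1_{L\oplus O}\otimes1_{\mathfrak d\oplus O}$. At $S$, take the datum attached to $\varphi_S(x)1_{O_S}(a)$ in Step 2 of the proof of Theorem \ref{thmMatch}. For $F=\Q$, on a holomorphic component $\sum a(n)q_\tau^n$, Definition \ref{defSh} then gives Shimura's coefficients $\sum\chi(b)a(tm^2/b^2)$, where $b$ runs over the divisors of $m$ prime to $S\cup\Sigma$.
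\end{example}

\subsection{Statement of the main theorem}
Consider the map
\[ H(y,u)=\big(u\,\bar y\delta y,\ u\Nrd y\big),\qquad H\colon\bB\times\bA^\times\to\bU . \]
Its values are isotropic. By the Skolem--Noether theorem, the fibre over an isotropic vector $(x,a)$ with $a\in\bA^\times$ is a single orbit of $\bE^\times$, acting by $(y,u)\mapsto(\alpha y,u/N\alpha)$. Define
\begin{equation}\label{fPhi}
f_\Phi\big(H(y,u)\big)=\int_{\bE^\times}\Phi(\alpha y,u/N\alpha)\,d\alpha .
\end{equation}
We say that $\Psi$ and $\Phi$ \emph{match} if $f_\Psi=f_\Phi$ on these isotropic vectors.

\begin{theorem}[Main theorem]\label{thmMain}\
\begin{enumerate}
\item[(i)] Every lifting datum matches a unitary weight function, and conversely.
\item[(ii)] If $\Psi$ and $\Phi$ match, then $Sh_t(\Psi)=\widehat\Theta^u(\cdot,\Phi)+2\mathcal L'(0,\Psi)\one$, as series of arithmetic divisors.
\item[(iii)] Suppose that $X$ is compact, $\X$ is regular and the extension rule is admissible. Then every component of $\widehat\Theta^o$ is a Hilbert modular form of weight $3/2$, not necessarily holomorphic. Its theta lift \eqref{thetaInt} is the corresponding component of $Sh_t(\Psi)$. In particular, every component of every $\widehat\Theta^u(\cdot,\Phi)$ is modular of weight $2$.
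\end{enumerate}
\end{theorem}

\begin{proof}[Outline of proof]
Section \ref{secMatch} proves (i), together with the identity $\mathcal L(0,\Psi)=\deg\Phi$, which is the constant term of (ii).

For the remaining terms, fix $m\in F^\times$. By Skolem--Noether, $y\mapsto x=m\,y^{-1}\delta y$ is a bijection from $E^\times\backslash B(\nu)^\times$ to the set of $x\in V(\nu)$ with $Q(x)=tm^2$. Both sets are empty if $E$ does not embed in $B(\nu)$. The matching condition gives
\begin{equation}\label{weights}
\Phi_m(yg)=f_\Phi(g^{-1}xg,m)=f_\Psi(g^{-1}xg,m).
\end{equation}
Thus the sums \eqref{uSum} and \eqref{oSum}, with $n=tm^2$ and $\varphi=f_\Psi(\cdot,m)$, have the same index set and the same weights. It remains to compare the objects attached to $y$ and to $x$. We do this for cycles in Section \ref{secCycles} and for Green functions in Section \ref{secGreen}. Part (iii) is Section \ref{secMod}.
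\end{proof}

\section{Matching of Schwartz functions}\label{secMatch}

Until the last paragraph of this section we work at one finite prime outside $\Sigma$ and omit it from the notation. Thus $F$ is a local field with uniformizer $\pi$ and residue field of order $q$, and $E\subset B$. Let $C$ be the set of nonzero isotropic vectors of $U=V\oplus F$. The local versions of \eqref{fPsi} and \eqref{fPhi} define functions on all of $C$.

Write $B=E\oplus Ej$, with $j\delta=-\delta j$ and $j^2=\kappa$. We identify hermitian $2\times2$ matrices over $E$ with $U$ by
\begin{equation}\label{herm}
(x_{ik})\mapsto\big(\delta(x_{11}+\kappa x_{22}+2x_{12}j),\ x_{11}-\kappa x_{22}\big).
\end{equation}
Then $Q_U=4t\kappa\det$, and $H(y_1+y_2j,u)$ is the rank one matrix $(u\bar y_iy_k)$. The bilinear form satisfies
\begin{equation}\label{pair}
\big(H(y,u),H(\tilde y,\tilde u)\big)=4t\kappa\,u\tilde u\,N(y_1\tilde y_2-y_2\tilde y_1).
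\end{equation}

If $E$ is a field, put $\chi(\bx)=\chi(u)$ for $\bx=H(y,u)\in C$. If $E$ is split, then $y=(y',y'')\in F^2\oplus F^2$ and $\bx=u\,y'\otimes y''\in M_2(F)$. In that case $\bx$ determines points $[y'],[y'']\in\PP^1(F)$, and we write $\ord\bx$ for the least valuation of its entries.

Let $\mathcal S$ be the space of locally constant functions on $C$, with support bounded in $U$, that near $0$ have the form
\[ c_0+c_1\chi(\bx)\quad(E\text{ a field}),\qquad c_0\ord\bx+h'([y'])+h''([y''])\quad(E\text{ split}), \]
with $h',h''$ locally constant. Put $\iota(f)=c_0/L(0,\chi)$ in the first case and $\iota(f)=c_0$ in the second. Let $\mathcal S_0\subset\mathcal S$ consist of the functions that are constant near $0$; these are the restrictions of elements of $S(U)$.

\begin{theorem}\label{thmMatch}
The maps $\Psi\mapsto f_\Psi$ on $S(U\oplus F^2)^{K_0}$ and $\Phi\mapsto f_\Phi$ on $S(B\times F^\times)$ both have image $\mathcal S$, and
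\begin{equation}\label{iota}
\iota(f_\Psi)=\frac{\zeta(s,\Psi)}{L(s,\chi)}\Big|_{s=0},\qquad\iota(f_\Phi)=\int_{F^\times}\Phi(0,u)\,d^\times u .
\end{equation}
Every element of $\mathcal S_0$ is of the form $f_\Psi$ with $\Psi(\cdot\,;0,0)=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the functions $f_\Phi$.} Over $C$ the map $H$ is a principal $E^\times$-bundle. Hence every $f_\Phi$ is locally constant with bounded support, and every element of $S(C)$ occurs. It remains to find the germs at $0$.

If $E$ is a field, then near $0$ we have $f_\Phi(H(y,u))=\int\Phi(0,u/N\alpha)\,d\alpha$. This is an arbitrary function of $\chi(u)$. The mean of its two values is $\frac e2\int\Phi(0,u)d^\times u$, where $e$ is the ramification index, and $e/2=L(0,\chi)$.

If $E$ is split, it suffices to take $\Phi=\Phi'(y')\Phi''(y'')k(u)$, where each of $\Phi',\Phi''$ either is $1_{O^2}$ or vanishes near $0$. Take $y',y''$ primitive and let $u\to0$. If both factors vanish near $0$, so does $f_\Phi$. If only $\Phi'$ does, the germ is $\int k\cdot\int\Phi'(ay')d^\times a$, an arbitrary locally constant function of $[y']$; the case of $\Phi''$ is symmetric. If both are $1_{O^2}$, the germ is $(\int k)\ord u$ plus a constant. This proves the assertions about $f_\Phi$.

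\emph{Step 2: reduction for $f_\Psi$.} Let $\psi\in S(U)$. Multiplying $\psi$ by $1_O(Q_U)$ does not change $\psi|_C$, and makes $\psi$ invariant under the stabilizer of $(0,1)$ in $K_0$. Define $\Psi(\cdot\,;(0,1)k)=\rho(k)^{-1}\psi$ for $k\in K_0$, and let $\Psi$ vanish off this orbit. Then $\Psi$ is $K_0$-invariant and
\[ \Psi(\bx;0,b)=1_{O^\times}(b)\chi(b)\psi(b\bx). \]
So $f_\Psi=\psi|_C$, which is the last assertion of the theorem.

If $\Psi(\cdot\,;0,0)=0$, then $b$ stays in a compact subset of $F^\times$ in \eqref{fPsi}. Hence $f_\Psi\in\mathcal S_0$, with germ $\zeta(0,\Psi)$, in agreement with \eqref{iota}. By linearity we are left with $\Psi=\psi\otimes1_{\mathfrak d\oplus O}$ for $\psi\in S(U)^{K_0}$. In this case
\[ f_\Psi(\bx)=I(\psi,\bx):=\int_{|b|\geq1}\psi(b\bx)\chi(b)\,d^\times b . \]
We compare this with
\[ Z(\psi,\bx)=\int_{F^\times}\psi(b\bx)\chi(b)|b|^s\,d^\times b\,\Big|_{s=0}, \]
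which is defined by analytic continuation if $\chi\neq1$ or $\psi(0)=0$. Near $0$ we have $I=Z+\psi(0)/2$ if $E$ is an unramified field, and $I=Z$ in the other cases where $Z$ is defined. For both kinds of field this says that
\begin{equation}\label{IZ}
f_\Psi=Z(\psi,\cdot)+\zeta(0,\Psi)\quad\text{near }0 .
\end{equation}

\emph{Step 3: an integral formula.} Let $\psi\in S(U)$ have $K_0$-average $\psi^\natural$. If $\chi\ne1$, put $\tilde\chi=\chi$. If $\chi=1$, put $\tilde\chi=\ord$ and assume that $\rho(g)\psi(0)=0$ for all $g\in\SL_2(F)$. We claim that
\begin{equation}\label{key}
Z(\psi^\natural,\bx)=c\int_C\psi(\bx')\,\tilde\chi\big((\bx',\bx)\big)\,d_C\bx',
\end{equation}
where $d_C$ is the Leray measure of $Q_U$ and $c\neq0$ is independent of $\psi$ and $\bx$.

The function $g\mapsto Z(\rho(g)\psi,\bx)$ transforms under the upper triangular subgroup by the modulus character. Indeed, $\bx$ is isotropic, and $\mathrm{diag}(a,a^{-1})$ acts by $\psi\mapsto\chi(a)|a|^2\psi(a\,\cdot)$. So its integral over $K_0$ is a fixed multiple of its absolutely convergent integral over the elements
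\[ g_r=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad r\in F. \]
Up to a constant, $b\mapsto\rho(g_r)\psi(b\bx)$ is the Fourier transform of the push-forward of $\psi(\bx')\mathbf e(rQ_U(\bx'))d\bx'$ along $\bx'\mapsto(\bx',\bx)$. Tate's local functional equation therefore gives
\[ Z(\rho(g_r)\psi,\bx)=c'\int_U\psi(\bx')\,\mathbf e(rQ_U(\bx'))\,\tilde\chi\big((\bx',\bx)\big)\,d\bx',\qquad c'\ne0. \]
For $\chi\neq1$ the gamma factor is finite and nonzero. For $\chi=1$ it has a simple pole and the push-forward has total mass zero, which is how $\ord$ appears.

Integrating over $r\in\pi^{-l}\mathfrak d^{-1}$ gives a fixed multiple of
\[ q^l\int_{Q_U(\bx')\in\pi^lO}\psi(\bx')\,\tilde\chi\big((\bx',\bx)\big)\,d\bx' . \]
To let $l\to\infty$, choose hermitian coordinates in which $(\bx',\bx)$ is a multiple of $x_{11}$ and $\psi$ is supported on integral matrices. On each shell $\ord x_{11}=i$, the integrand is locally constant and $\det$ is a submersion, so the limit is the Leray integral over that shell. Moreover, the integral matrices in the shell with $\det\in\pi^lO$ have volume $O((i+1)q^{-i-l})$. To see this, put $k=\min(i,l)$. The entry $x_{11}$ contributes $O(q^{-i})$, the condition $Nx_{12}\in\pi^kO$ contributes $O((k+1)q^{-k})$, and $x_{22}$ contributes $O(q^{k-l})$. Since $\tilde\chi=O(i+1)$ on the shell, dominated convergence proves \eqref{key}.

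\emph{Step 4: conclusion.} Suppose $E$ is a field. By \eqref{pair} and \eqref{key},
\[ Z(\psi^\natural,\bx)=\pm c\,\chi(\bx)\int_C\psi(\bx')\chi(\bx')\,d_C\bx' . \]
The integral is nonzero for suitable $\psi$. Together with \eqref{IZ} and Step 2, this proves the theorem in this case.

Suppose $E$ is split. Choose lattices $\Lambda',\Lambda''\subset F^2$ such that $L=\Lambda'\otimes\Lambda''$ is even unimodular for $Q_U$. Then $1_L$ is $K_0$-invariant, and $I(1_L,\bx)=(1+\ord_L\bx)^+$ lies in $\mathcal S$ with $c_0=1$.

After subtracting a multiple of $1_L$, we may assume that our $K_0$-invariant $\psi$ vanishes at $0$. By the Iwasawa decomposition, Step 3 applies to it. By \eqref{pair}, for primitive $\bx$ the function $\ord(\bx',\bx)$ is the sum of a function of $(\bx',[y'])$ and a function of $(\bx',[y''])$. Both are bounded below on the support of $\psi$, so each is integrable. Hence $Z(\psi,\bx)=h'([y'])+h''([y''])$. This proves that $f_\Psi\in\mathcal S$, and it proves \eqref{iota}.

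Finally, the space of germs of the $f_\Psi$ contains the constants and is stable under $\SL_2(F)\times\SL_2(F)$. Replacing $\Lambda'$ by a different $\SL_2(F)$-translate changes $\ord_L$ by a nonconstant function of $[y']$. The Steinberg representation $C^\infty(\PP^1(F))/\C$ is irreducible, so every $h'$ occurs. The same holds for $h''$.
\end{proof}

At almost all primes, $2t\kappa$ is a unit and $O_B=O_E\oplus O_Ej$. Then \eqref{herm} identifies the integral hermitian matrices with $(V\cap O_B)\oplus O$. For the standard functions $\Psi^\circ=1_{(V\cap O_B)\oplus O}\otimes1_{\mathfrak d\oplus O}$ and $\Phi^\circ=1_{O_B}\otimes1_{O^\times}$, and for $\bx$ divisible by exactly $\pi^r$, we get
\begin{equation}\label{unram}
f_{\Psi^\circ}(\bx)=\sum_{i=0}^r\chi(\pi)^i=\#\{\mathfrak a\subset O_E:N\mathfrak a=(\pi^r)\}=f_{\Phi^\circ}(\bx).
\end{equation}

We return to the global situation. By Theorem \ref{thmMatch} and \eqref{unram}, the global functions $f_\Psi$ and $f_\Phi$ range over the same restricted tensor product $\bigotimes'\mathcal S_{\mathfrak p}$. Both constructions are $\bB^\times$-equivariant, so averaging over $K$ proves Theorem \ref{thmMain}(i). An element of the tensor product is determined by its values at the vectors $(x,a)$ with $a\in\bA^\times$. Applying $\bigotimes\iota_{\mathfrak p}$ and \eqref{iota} therefore gives $\mathcal L(0,\Psi)=\deg\Phi$ for every matching pair.

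\section{Proof of main theorem: The cycles}\label{secCycles}

If $m$ is not totally positive, the divisor in the $m$-th coefficient of $Sh_t(\Psi)$ vanishes by \eqref{mass}, as does the unitary one. Let $m$ be totally positive and $x=m\,y^{-1}\delta y$. Since $D_x=y^{-1}D_\delta$, equation \eqref{weights} gives $Z^u(m,\Phi)=Z^o(tm^2,f_\Psi(\cdot,m))$, and so their $\sharp$-extensions agree. It remains to prove, for $\mathfrak p\in\Sigma$ and $h=h_{\mathfrak p}(tm^2)\geq0$, that
\begin{equation}\label{vert}
\Zed^o(x)\quad\text{and}\quad\tfrac12\big(\Zed_h^u(y)+\Zed_h^{u*}(y)\big)\quad\text{have the same vertical part.}
\end{equation}

We omit $\mathfrak p$ from the notation. We use the Grothendieck--Messing criterion for $\pi$-divisible formal $O$-modules \cite[\S3.1]{KRZ}: along a thickening with $O$-divided powers, a homomorphism lifts if and only if it respects the Hodge filtrations. This applies to square-zero ideals and to $(\pi)\subset\breve O/\pi^k$, in every residue characteristic.

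\subsection{Lifting homomorphisms}
We recall the description of the points of $\mathcal M$ from \cite{Dr}; see also \cite[Ch.~II]{BC}. Let $\Pi$ be a uniformizer of the division algebra with $\Pi^2=\pi$. The relative Dieudonn\'e module of a closed point is $M=M_0\oplus M_1$, and both $\Pi$ and the Verschiebung $\mathsf V$ have degree $1$. We have $M_0[1/\pi]=\breve F^2$, with $\mathsf T=\mathsf V^{-1}\Pi$ acting as Frobenius on the coordinates.

Put $A=M_0$ and $A'=\Pi M_1$, so that $\pi A\subsetneq A'\subsetneq A$. The Hodge filtrations modulo $\pi$ are $\mathsf T^{-1}A'/\pi A$ and $\pi\mathsf T^{-1}A/\pi A'$. At a smooth point, exactly one of $A,A'$ is $\mathsf T$-stable. Put $\epsilon=0$ if it is $A$, and $\epsilon=1$ if it is $A'$. The stable lattice is $\Lambda\otimes\breve O$, the point lies on $\PP_\Lambda$, and its position there is given by the Hodge line in $\Lambda\otimes\breve O/\pi$. This line is not $\mathbb F_q$-rational.

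Consider a lift of a smooth point to $\breve O$. Its two Hodge filtrations are cut out by a single line in $\breve F^2$, since they are compatible with $\Pi$. Let $e$ generate the intersection of this line with $\Lambda\otimes\breve O$, and put $f=\mathsf Te$. The preceding description gives
\begin{equation}\label{bases}
\Lambda\otimes\breve O=\langle e,f\rangle,\qquad A=\langle e,\pi^{-\epsilon}f\rangle,\qquad A'=\langle\pi^{1-\epsilon}e,f\rangle .
\end{equation}

\begin{lemma}\label{lemLift}
Let $X_1,X_2$ be two such lifts, with data $(\Lambda_i,\epsilon_i,e_i,f_i)$. Put $\epsilon_{12}=\min(1-\epsilon_1,\epsilon_2)$. Let $g\in M_2(F)$, and write $ge_1=\alpha e_2+\beta f_2$.
\begin{enumerate}
\item[(i)] For $k\geq1$, $g$ is a homomorphism modulo $\pi^k$ if and only if it is one modulo $\pi$ and $k\leq\ord\beta+\epsilon_{12}$.
\item[(ii)] If $g\Lambda_1\subset\pi^{1-\epsilon_{12}}\Lambda_2$, then $g$ is a homomorphism modulo $\pi$.
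\end{enumerate}
\end{lemma}
\begin{proof}
Being a homomorphism modulo $\pi$ means that $gA_1\subset A_2$ and $gA_1'\subset A_2'$, so (ii) follows from \eqref{bases}. In the same bases, the maps from the Hodge filtration of $X_1$ to the Lie algebra of $X_2$ are multiplication by $\pi^{\epsilon_2}\beta$ and by $\pi^{1-\epsilon_1}\beta$. This gives (i).
\end{proof}

\subsection{Multiplicities}
Let $c_x(\Lambda)$ be the distance from $\Lambda$ to the set of vertices stable under the maximal order of $F[x]$. This set is a vertex, the two ends of an edge, or an apartment, according as $F[x]$ is unramified, ramified or split. The order $F[x]\cap\End\Lambda$ has conductor $\pi^{c_x(\Lambda)}$. With $h=h(Q(x))$, it follows that
\begin{equation}\label{rLambda}
r_\Lambda(x):=\max\{r:x\in F+\pi^r\End\Lambda\}=h-c_x(\Lambda).
\end{equation}

\begin{proposition}\label{propLocal}
Let $h\geq0$.
\begin{enumerate}
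\item[(i)] If $h(Q(x))=h$, the multiplicity of $\PP_\Lambda$ in $\Zed^o(x)$ is $(h-c_x(\Lambda))^+$.
\item[(ii)] On $\Om\times\Om^{\rm sm}$, the locus $\mathcal Y_h(g)$ is the Cartier divisor
\[ \mathrm{graph}(g)+\sum_{\Lambda_1,\Lambda_2}\Big\lceil\frac{h-\dist(g\Lambda_1,\Lambda_2)}2\Big\rceil^+\ \PP_{\Lambda_1}\times\PP_{\Lambda_2}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
The multiplicity of a vertical component equals the length of the pull-back to an $\breve O$-point whose reduction is in general position on that component.

(i) Let $g$ generate the order of conductor $\pi^h$, and put $r=r_\Lambda(x)$. Then $g=a+\pi^rg'$, where $a\in F$ and $g'\in\End\Lambda$ is not scalar modulo $\pi$. Apply Lemma \ref{lemLift} with $X_1=X_2$, so that $\epsilon_{12}=0$. In general position $e$ is not an eigenvector of $g'$ modulo $\pi$, so $\ord\beta=r$. If $r\geq1$, then $a\in O$ and $g$ is a homomorphism modulo $\pi$. The length is therefore $r^+$.

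(ii) Let $I$ be the ideal of $\mathcal Y_h(g)$ in the completed local ring at one of its points, with maximal ideal $\mathfrak m$. The obstruction to lifting $g$ modulo $\mathfrak mI$ is a $\Pi$-linear graded map from the Hodge filtration of $X_1$ to $\Lie(X_2)\otimes I/\mathfrak mI$. Its two graded entries generate $I/\mathfrak mI$. Since $X_2$ is a smooth point, $\Pi$ maps one graded piece of $\Lie(X_2)$ isomorphically to the other. So one entry is a multiple of the other, and $I$ is principal.

In characteristic zero the Tate module of $X_1$ is free of rank one over the maximal order, so the kernel of our isogeny must be $X_1[\Pi^h]$. The generic fibre of $\mathcal Y_h(g)$ is thus the graph of $X_1\mapsto X_1/X_1[\Pi^h]$, with the framing moved by $g$. On $\Om\times\Om$ this is the graph of $g$. As $\Om\times\Om^{\rm sm}$ is regular, it remains to find the vertical multiplicities.

Let $r$ be maximal with $g\Lambda_1\subset\pi^r\Lambda_2$. In general position $\ord\beta=r$, so Lemma \ref{lemLift} gives the multiplicity $(r+\epsilon_{12})^+$. The relative length of $A_2$ over $gA_1$ is $h$. By \eqref{bases},
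\[ h=2r+\dist(g\Lambda_1,\Lambda_2)+\epsilon_2-\epsilon_1 . \]
Since $\epsilon_{12}=\lceil(\epsilon_2-\epsilon_1)/2\rceil$, the formula follows.
\end{proof}

\begin{proof}[Proof of \eqref{vert}]
Put $r=h-c_x(\Lambda)$. We restrict Proposition \ref{propLocal}(ii), with $g=y^{-1}$, to $\mathcal C\times\Om^{\rm sm}$. The graph contributes no vertical curve. Note that $y^{-1}$ carries the vertices stable under $O_E$ to those stable under the maximal order of $F[x]$.

If $E$ is unramified, $\mathcal C$ consists of two sections through smooth points of the component fixed by $E^\times$. So $\PP_\Lambda$ has multiplicity $2\lceil r/2\rceil^+$ in $\Zed^u_h(y)$ and $2\lceil(r-1)/2\rceil^+$ in $\Zed^{u*}_h(y)$. The mean is
\[ \lceil r/2\rceil^++\lceil(r-1)/2\rceil^+=r^+ . \]

If $E$ is ramified, the fixed point of $E^\times$ is a uniformizer of $E$ in a suitable coordinate. Thus $\mathcal C=\operatorname{Spf}O_{\breve E}$ passes through a node and meets each branch with multiplicity one. After applying $y^{-1}$, the two branches lie at distances $c_x(\Lambda)$ and $c_x(\Lambda)+1$ from $\Lambda$. The multiplicity in $\Zed^u_h(y)=\Zed_h^{u*}(y)$ is again the displayed sum.

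If $E$ is split, each node of $\mathcal C$ contributes a closed subscheme of the reduced special fibre of $\Om$. It contains $\PP_\Lambda$ exactly when the corresponding edge, moved by $y^{-1}$, has an end at distance less than $h$ from $\Lambda$. For each $i\geq0$, the apartment has two edges at distance $c_x(\Lambda)+i$. So the multiplicity in $\Zed^u_h(y)$ is $2r^+$, while $\Zed^{u*}_h(y)=0$.

In every case the mean is $r^+$, in agreement with Proposition \ref{propLocal}(i).
\end{proof}

\section{Proof of main theorem: The Green functions}\label{secGreen}

The function $Gr^o_\sigma$ depends on $v$ only through $v_\sigma$. By \eqref{mass}, integration over the other variables gives $1$ if $m$ is positive at the other real places, and $0$ otherwise. This is the condition in the definition of $Gr^u_\sigma$. We may therefore work at the single place $\sigma$.

Let $x=m\,y^{-1}\delta y$, and put $c_0=\frac12|\Trd(y^{-1}JyJ_z)|$. This is the hyperbolic cosine of the distance from $z$ to $D_x$. The projection of $x$ to $\R J_z$ has length $tm^2c_0^2$. The projections of $y$ to the two complex lines are $\frac12(y\mp JyJ_z)$, and their reduced norms are $\frac12(1\pm c_0)\Nrd y$ in some order. Hence
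\begin{equation}\label{major}
R^o(x,z)=2tm^2(c_0^2-1),\qquad R^u(y,z)=|m|c_0-m ;
\end{equation}
compare \cite[Lemma 6.3]{San2}.

\begin{lemma}\label{lemGreen}
For $z\notin D_x$ we have $\int\beta_1(2\pi vR^o(x,z))\,d\mu_{m,\eta}(v)=\beta_1(2\pi\eta R^u(y,z))$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the sign of $m$, and let $c\geq1$. Directly from the definition of $W_m$,
\begin{gather*}
4\pi tm^2(c^2-1)v+4\pi W_m^2=4\pi W_{\pm|m|c}^2+2\pi\eta(\pm|m|c-m),\\
dW_m=\tfrac12(1+\varepsilon/c)\,dW_{|m|c}+\tfrac12(1-\varepsilon/c)\,dW_{-|m|c}.
\end{gather*}
So \eqref{mass} gives
\[ \int e^{-4\pi tm^2(c^2-1)v}\,d\mu_{m,\eta}(v)=\tfrac12(1+\varepsilon/c)\,e^{-2\pi\eta|m|(c-\varepsilon)} . \]
Integrate this over $c>c_0$ against $2c\,dc/(c^2-1)$. By \eqref{major}, the left side becomes the integral in the lemma. The right side becomes
\[ \int_{c_0}^\infty e^{-2\pi\eta|m|(c-\varepsilon)}\frac{dc}{c-\varepsilon}=\beta_1\big(2\pi\eta(|m|c_0-m)\big).\qedhere \]
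\end{proof}

The number of lattice vectors $x$ with $c_0\leq T$ grows polynomially in $T$, and $|d\mu_{m,\eta}|\leq d\mu_{|m|,\eta}$. The lemma for $|m|$ therefore justifies integrating $Gr^o_\sigma$ term by term. With \eqref{weights}, we obtain
\[ \int Gr^o_\sigma\big(tm^2,v,f_\Psi(\cdot,m)\big)\,d\mu_{m,\eta}(v)=Gr^u_\sigma(m,\eta,\Phi) \]
away from a discrete set, and hence as Green functions. This completes the proof of Theorem \ref{thmMain}(ii).

\section{Proof of main theorem: The theta integral}\label{secMod}

In this section $X$ is compact, $\X$ is regular and the extension rule is admissible.

\subsection{Modularity of the components}

\begin{proposition}\label{propMod}
Let $\lambda$ be a component. There is a smooth automorphic function $\theta_\lambda(g,\varphi)$ on $\mathrm{Mp}_2(\mathbb A_F)$, of moderate growth and weight $3/2$ and linear in $\varphi$, such that
\[ \theta_\lambda(g_\tau,\varphi)=N(v)^{3/4}\lambda\big(\widehat\Theta^o(\tau,\varphi)\big),\qquad\theta_\lambda(gg',\varphi)=\theta_\lambda(g,\rho(g')\varphi)\quad(g'\in\mathrm{Mp}_2(\bA)). \]
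Here $g_\tau$ is the usual upper triangular element taking $i$ to $\tau$.
\end{proposition}
\begin{proof}
For $n\neq0$, the condition $h_{\mathfrak p}(n)\geq0$ says that $n$ lies in the compact open set $\mathcal N=\{b-a^2/4:a,b\in O_{\mathfrak p}\}$, which contains $0$. So $1_{\mathcal N}(Q(x))$ is a Schwartz function on the anisotropic ternary space at each $\mathfrak p\in\Sigma$. We use it to complete $\varphi$ to a weight function at all finite primes.

For the class in $\Pic(X)\otimes\C$, the assertion is now the theorem of Yuan, Zhang and Zhang \cite{YZZ1} that the ad\`elic generating series of special divisors is automorphic. The curvature series is the Kudla--Millson theta function of $V(\sigma)$, by \cite{KM} and \cite[\S11]{Ku}. Intersection numbers with vertical curves away from $\Sigma$ are multiples of the degree.

It remains to treat the image of $\PP_\Lambda\times\{g\}$ at $\mathfrak p\in\Sigma$. The vector field of $x$ on $\PP^1$ is a rational section of $\omega^{-1}$ on $\Om$. In a coordinate adapted to a lattice $\Lambda'$, its Gauss valuation is $r_{\Lambda'}(x)$. So its divisor is $\overline{D_x}+\sum r_{\Lambda'}(x)\PP_{\Lambda'}$. Since $\omega\cdot\PP_\Lambda=q-1$, Proposition \ref{propLocal}(i) shows that the contribution of $x$ to the intersection number is
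\[ \mu_\Lambda(x)=1_{\mathcal N}(Q(x))\Big(1-q+\sum_{\dist(\Lambda',\Lambda)=1}\big(r_{\Lambda'}(x)^--r_\Lambda(x)^-\big)\Big). \]
The right side is locally constant on all of $\mathfrak{sl}_2(F_{\mathfrak p})$, with value $-\omega\cdot\PP_\Lambda$ at $0$. Its support is compact, because the cycle of $x$ meets $\PP_\Lambda$ only if $r_\Lambda(x)\geq0$. Hence this component is a theta series of the totally definite space $V(\mathfrak p)$, with Schwartz function $\mu_\Lambda$ at $\mathfrak p$.
\end{proof}

\subsection{Unfolding}\label{secUnfold}
Let $V_0$ be the space of polynomials $P(w)=\alpha w^2+2\ell w+\beta$ over $F$, with quadratic form $Q_0=t(\alpha\beta-\ell^2)$. The partial Fourier transform
\[ \hat\phi(\ell;b_1,b_2)=\int\phi(-b_1/2t,\ell,\beta)\,\mathbf e(-\beta b_2/2)\,d\beta \]
turns its Weil representation into that of $-t\ell^2$, tensored with right translation in $(b_1,b_2)$.

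At each real place we take the Niwa--Shintani function
\[ \phi_w(P)=\eta^{-2}P(\bar w)\exp\big(-2\pi Q_0(P)-\pi t|P(w)|^2/\eta^2\big), \]
which has weight $-3/2$ for the metaplectic group and weight $2$ in $w$. A Gaussian integral gives
\begin{equation}\label{arch}
\hat\phi_w(\ell;0,b)=-\frac{2i}{\sqrt t}\Big(\ell+\frac{\eta b}{4t}\Big)\exp\Big(2\pi i\ell b\xi-2\pi t\ell^2-\frac{\pi\eta^2b^2}{4t}\Big).
\end{equation}
Write $\Psi=\sum\varphi_i\otimes\hat\phi_i$. At $\Sigma$, let $\hat\phi_\Sigma$ be the characteristic function of $M\times(0,1)\mathcal U$. Here $M$ is a lattice containing all $\ell$ with $t\ell^2\in\mathcal N$, and $\mathcal U$ is a compact open subgroup small enough to fix $1_M$ and $\theta_\lambda$. The theta lift of the component $\lambda$ is
\begin{equation}\label{thetaInt}
\vartheta_\lambda(w,\Psi)=c\sum_i\int_{\SL_2(F)\backslash\SL_2(\mathbb A_F)}\theta_\lambda(g,\varphi_i)\sum_{P\in V_0}\rho(g)(\phi_w\otimes\phi_\Sigma\otimes\phi_i)(P)\,dg ,
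\end{equation}
where $c\neq0$ is a normalizing constant independent of $\Psi$. The kernel decreases rapidly in $g$, since the term $P=0$ vanishes. So the integral converges, and it is modular of weight $2$ in $w$ for a congruence subgroup.

\begin{proposition}
For a suitable constant $c$, we have $\vartheta_\lambda(\cdot,\Psi)=\lambda(Sh_t(\Psi))$ for all $\Psi$.
\end{proposition}
\begin{proof}
Apply Poisson summation in $\beta$. By \eqref{arch}, the terms with $(b_1,b_2)=0$ contribute a quantity $c_\lambda(\Psi)$ that is independent of $w$. It vanishes if $\Sigma\neq\emptyset$ or if $\Psi(\cdot\,;0,0)=0$.

The other terms unfold to an integral over the quotient by the rational Borel subgroup, of the terms with $b_1=0$ and $b_2\in F^\times$. Write $g=n\,\mathrm{diag}(a,a^{-1})k$. The sum of these terms decreases rapidly as $|a|\to0$, because $b_2\neq0$. It also decreases rapidly as $|a|\to\infty$. This is clear for $\ell\neq0$. For $\ell=0$ it follows from Poisson summation in $b_2$, since \eqref{arch} is then odd in $b$. So the unfolding is legitimate, and inserting $|a|^{-s}$ gives an entire function of $s$. For $\Re s$ large we may also unfold the sum over $b_2$, leaving $(b_1,b_2)=(0,1)$.

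Consider the term $\ell=m$. The integral over $n$ selects the Fourier coefficient of index $tm^2$. The places in $\Sigma$ and the integral over $k$ contribute constants. Put $a=b^{-1}$ over $\bA$ and $a_\sigma=\sqrt{v_\sigma}$. For $m\neq0$ we may take $s=0$, and the integral over $b$ is \eqref{fPsi}. By \eqref{arch}, each real place contributes a constant times
\[ \Big(m\sqrt{tv}+\frac\eta{4\sqrt{tv}}\Big)\exp\Big(2\pi im\xi-4\pi tm^2v-\frac{\pi\eta^2}{4tv}\Big)\frac{dv}v=e^{2\pi imw}\,d\mu_{m,\eta}(v). \]
For $m=0$, with the same constants, we obtain $-\lambda(\widehat\omega)$ times \eqref{gamma}, continued to $s=0$. Thus, for a suitable $c$,
\begin{equation}\label{almost}
\vartheta_\lambda(\cdot,\Psi)=\lambda(Sh_t(\Psi))+c_\lambda(\Psi).
\end{equation}

It remains to show that $c_\lambda(\Psi)=0$ when $\Sigma=\emptyset$. In this case all vertical components are multiples of the degree. So we need only consider the class $c_{\rm pic}\in\Pic(X)\otimes\C$ and the curvature $c_{\rm an}$. On each connected component of $X(\C_\sigma)$, the integral of $c_{\rm an}$ is the degree of $c_{\rm pic}$.

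Choose a prime $\mathfrak p$ inert in $E$ at which $\BB$ is split, $K$ is maximal and $\Psi$ is standard. Put $T=T_{\mathfrak p}+q+1$, where $T_{\mathfrak p}$ is the Hecke operator. The group $\BB_{\mathfrak p}^\times$ acts on the germ $\chi(\bx)$ through $\chi\circ\Nrd$, so $T$ kills this germ and $f_{T\Psi_{\mathfrak p}}\in\mathcal S_0$. By Theorem \ref{thmMatch}, $f_{T\Psi}=f_{\Psi'}$ on the cone for a lifting datum $\Psi'$ with $\Psi'(\cdot\,;0,0)=0$. By Theorem \ref{thmMain}(i) and (ii), $Sh_t(T\Psi)$ and $Sh_t(\Psi')$ have the same components. Then \eqref{almost} shows that $c_\lambda(T\Psi)$ is both constant and modular of weight $2$, so it vanishes. By Hecke equivariance, $Tc_{\rm pic}=0$ and $Tc_{\rm an}=0$.

The operator $T_{\mathfrak p}$ multiplies degrees by $q+1$. Its eigenvalues on the Jacobian have absolute value at most $2\sqrt q$, by the Eichler--Shimura relation. Hence $c_{\rm pic}=0$. Write $c_{\rm an}=f\cdot c_1(\widehat\omega)$. Then $T_{\mathfrak p}^2f=(q+1)^2f$, so strict convexity of the $L^2$-norm shows that $f$, viewed on the tower, is invariant under $\SL_2(F_{\mathfrak p})$. By strong approximation $f$ is locally constant. Its integrals over the connected components vanish, so $f=0$.
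\end{proof}

This proves Theorem \ref{thmMain}(iii).

\section{The constant term, and the case $F=\Q$}\label{secLast}

\subsection{The constant term}
Let $X$ be compact. Suppose that $\Sigma$ consists of all finite primes ramified in $\BB$, and that they are inert in $E$. Let $d_\BB$ be the norm of their product, and write $4tO=\mathfrak d_{E/F}\mathfrak c^2$, where $\mathfrak d_{E/F}$ is the relative discriminant. Let $P$ be a point with CM by $O_E$ on the curve of maximal level, and put $h(P)=\widehat{\deg}(\widehat\omega|_{\overline P})/[F(P):F]$.

\begin{proposition}
If $\Psi$ matches $\Phi$ and $\zeta(s,\Psi)=L^\Sigma(s,\chi)$, then the constant term of $Sh_t(\Psi)$ is
\[ -\deg\Phi\cdot\Big(\widehat\omega+2h(P)\,\one+2\log\frac{N(\eta)}{N\mathfrak c}\,\one\Big). \]
\end{proposition}
\begin{proof}
For our metric, the theorem of Yuan and Zhang \cite[Theorem 1.7]{YZ} reads
\[ h(P)=-\frac{L'(0,\chi)}{L(0,\chi)}+\frac12\log\frac{d_\BB}{N\mathfrak d_{E/F}}+\frac d2\log(4\pi e^\gamma), \]
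where $L(s,\chi)$ has no archimedean factors. We have $\Gamma_\R'(1)/\Gamma_\R(1)=-\frac12\log(4\pi e^\gamma)$ and $L^\Sigma(s,\chi)=L(s,\chi)\prod_{\mathfrak p\in\Sigma}(1+N\mathfrak p^{-s})$. Therefore $\mathcal L'(0,\Psi)/\mathcal L(0,\Psi)=\log N\mathfrak c-h(P)$.
\end{proof}

The class $2h(P)\one$ is that of $\widehat\omega$ restricted to $\overline P$. So the constant term comes from restricting $\mathrm{pr}_1^*\widehat\omega+\mathrm{pr}_2^*\widehat\omega$ to $\overline P\times\X$, just as the other terms come from restricting isogeny loci. The hypotheses hold, with $\mathfrak c=O$, in the situation of Theorem \ref{thmSan}.

\subsection{Comparison with Theorem \ref{thmSan}}
Take $F=\Q$ and $t=|\Delta|$. Let $\Sigma$ consist of the primes dividing $D_B$, let $K$ be maximal, and extend divisors by Zariski closure. Let $\varphi$ be the characteristic function of the trace zero part of $\widehat O_B$. By complex and $p$-adic uniformization, $\widehat\Theta^o(\tau,\varphi)$ is the series of \cite{KRY}. Our $\widehat\omega$ is $\widehat\omega^o+(0,\log D_B)$ in the notation of \cite{San2}, as one sees by comparing the height above with \cite[(0.12)]{KRYcomp}.

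Let $\Psi$ be as in Example \ref{exClassical}, with $S$ the set of primes dividing $\Delta$. After the substitution $w\mapsto tw$, Definition \ref{defSh} is the expansion obtained by unfolding in \cite[\S\S6--7]{San2}.\footnote{The term $2L'(1,\check\chi')/L(1,\check\chi')$ in Definition 4.4 of the 2013 arXiv version of \cite{San2} should carry a plus sign, since it arises there from $\sum\check\chi'(m)m^{-1}(-2\log m)$.} This $\Psi$ matches $\Phi=1_{\widehat O_B}\otimes1_{\widehat\Z^\times}$. Away from $\Delta$ this is \eqref{unram}. At $p\mid\Delta$, for $Q(x)=t$, both functions at $(mx,m)$ are the indicator of the condition that the conductor of $x$ divides $m$; see the proof of \cite[Proposition 5.2]{San2}.

Finally, for an embedding $\phi\colon O_E\to O_B$ and a CM elliptic curve $\mathsf E$, the special homomorphisms $\mathsf E\to A$ of \cite{San2} are the $O_B$-linear homomorphisms $O_B\otimes_\phi\mathsf E\to A$. Let $h_E$ be the class number of $E$. As $\mathsf E$ varies, and $\phi$ varies modulo units of norm one, every CM base point occurs $2h_E$ times. In the notation of \cite{San2}, this gives
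\[ \sum_\phi\Zed(tm,\phi)=2h_E\,\Zed^u(m,\Phi),\qquad\sum_\phi\Zed^*(tm,\phi)=2h_E\,\Zed^{u*}(m,\Phi), \]
and the Green functions correspond in the same way by \cite[Lemma 6.1]{San2}. Since the series in \cite{San2} carries the factor $1/4h_E$, Theorem \ref{thmMain}(ii) specializes to Theorem \ref{thmSan}.

\end{document}
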